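\documentclass[prl,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\MyTitle}{Complete devil's staircase of magnetic crystals from contact repulsion in alkaline-earth fermionic gases}

\begin{document}
\title{\MyTitle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that contact repulsion alone produces a complete hierarchy of fractional insulators in a one-dimensional alkaline-earth(-like) gas whose $N=2I+1$ nuclear-spin states are cyclically coupled by Raman beams. For every fixed $N\geq3$, infinite on-site repulsion, suitable commensurate fluxes and a fixed, sufficiently strong Raman coupling, the filling is a complete devil's staircase in the chemical potential. Each step is a gapped crystal with density and magnetic order. We determine its pattern, its degeneracy and the order in the hopping of its width. Already for $I=1$, every rational filling $0<\nu\leq1$ is reached at a suitable flux. Contrary to earlier expectations, large denominators thus require neither interactions of growing range nor a growing number of spin states.
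\end{abstract}

\maketitle

Raman beams turn the $N=2I+1$ nuclear-spin states of an atom into a synthetic dimension threaded by a magnetic flux~\cite{Celi}. When this dimension is closed, a repulsive one-dimensional gas resembles a quantum Hall system on a thin cylinder. Using bosonization and numerical simulations, Barbarino \textit{et al.}~\cite{Barbarino} found that it forms gapped \textit{magnetic crystals} at fractional values of the filling
\begin{equation}
 \nu=\frac{\pi n}{k_{\rm SO}N},
\end{equation}
where $n$ is the density and $2k_{\rm SO}$ the flux per plaquette. For $I=1$ they obtained the fractions $\frac12$ and $\frac23$ with contact repulsion, and they argued that the range of the interaction must grow with the denominator of $\nu$. Since the atoms interact on-site, this would exclude almost the whole hierarchy.

Later work connected these crystals with fractional pumping~\cite{Zeng,Taddia} and mapped some fractions to integer fillings by means of an extended hard core~\cite{Taddia}. The result closest to ours is due to Saito and Furukawa~\cite{Saito}. They projected a continuum gas with contact repulsion on its lowest band and let $N\to\infty$. The model then becomes a classical lattice gas with convex repulsion, which has a complete devil's staircase~\cite{Hubbard}. For finite $N$ they estimated that larger denominators need larger $N$, and that only $\nu=\frac12$ and $1$ survive at $N=3$. The classical staircase also appears for electrons on a thin torus~\cite{Rotondo}, where the recent rigorous treatment of the quantum terms in Ref.~\cite{Shi} covers bounded denominators.

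Can a fixed, small spin and a zero-range interaction support infinitely many fractions at once? In this article we prove that they can. The zero-point motion of impenetrable atoms transmits forces over arbitrary distances, and we show that these forces always favour the most uniform arrangement. A related mechanism, with static ions and mobile electrons, has been studied in the Falicov--Kimball chain~\cite{FK}. Our expansions converge, and the required Raman coupling does not depend on the step of the staircase.

\paragraph{\textit{Model.}}
We consider $M$ fermions on a ring of $L$ sites,
\begin{equation}
 \hat{\mathcal H}=\sum_{j}\sum_{m\in\mathbb Z_N}\Big(-t\,\hat c^\dagger_{j,m}\hat c_{j+1,m}
 +\Omega e^{-i(2k_{\rm SO}j+\varphi)}\hat c^\dagger_{j,m}\hat c_{j,m+1}+{\rm H.c.}\Big)
 +\frac U2\sum_j\hat n_j(\hat n_j-1).
\end{equation}
The Raman amplitudes are uniform, as for $I=1$ in Ref.~\cite{Barbarino} and for general $I$ in Refs.~\cite{Taddia,Saito}. Unless stated otherwise $U=\infty$, so that each site holds at most one atom. We take
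\begin{equation}
 k_{\rm SO}=\frac{\pi b}{\Lambda},\qquad \Lambda=Ns,\qquad N\geq3,\qquad s\geq2,\qquad \gcd(b,\Lambda)=1,
\end{equation}
with $b,s$ positive integers and $L$ a multiple of $\Lambda$. Note that $sn=b\nu$.

The modes $\hat d_{j,\lambda}=N^{-1/2}\sum_m e^{-2\pi ib\lambda m/N}\hat c_{j,m}$ diagonalise the Raman term, and the hopping conserves the label $\lambda$. An atom with label $\lambda$ moves in the $\Lambda$-periodic potential $2\Omega\cos[2\pi b(j-s\lambda)/\Lambda+\varphi]$. We assume that it has a single minimum per period, which excludes finitely many $\varphi$ modulo $2\pi$. The value $\varphi=\pi$ is always allowed, and $\varphi=0$ is allowed for even $\Lambda$. In particular the case $I=1$, $k_{\rm SO}=\pi/6$ of Ref.~\cite{Barbarino} is included.

After shifting the origins of position and energy, the potential is $W(j-s\lambda)$, with
\begin{equation}
 W(x)=0\quad\text{for }x\in\Lambda\mathbb Z,\qquad W(x)\geq1\quad\text{otherwise}.
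\end{equation}
Our unit of energy is the smallest positive value of $W$, which is proportional to $\Omega$. Small $t$ therefore means strong Raman coupling. Every site of $s\mathbb Z$ is a \textit{well}, i.e.\ a zero of the potential, for exactly one label. The letters $c,C$ denote positive constants which depend only on $N,s,b,\varphi$ and may change from line to line.

\paragraph{\textit{Magnetic crystals.}}
Our main result is the following. \textit{Let $G=\lceil N/2\rceil$. There is $t_0>0$ such that for every $0<t<t_0$ there is an interval of chemical potentials $\mu$ with these properties.}
\begin{itemize}
\item[(i)] \textit{In the thermodynamic limit, the ground-state value of $b\nu$ is a continuous non-decreasing function of $\mu$, which goes from $1/G$ to $1$.}
\item[(ii)] \textit{Every reduced fraction $b\nu=p/q\in[1/G,1]$ occupies a plateau of width $w_{p/q}$, with}
\begin{equation}
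 c^{\,q}\,t^{2s(q-1)}\leq w_{p/q}\leq C^{q}\,t^{2s(q-1)}.\label{width}
\end{equation}
\textit{The values of $\mu$ outside the plateaus form a set of Hausdorff dimension zero.}
\item[(iii)] \textit{Let $\mu$ lie in the middle half of a plateau, and let $L$ be a large multiple of $\Lambda$ and $qs$. The $q$ lowest levels of $\hat{\mathcal H}-\mu\hat M$ are degenerate up to terms exponentially small in $L$, and the gap above them is at least $c^{\,q}t^{2s(q-1)}$. Their span has an orthonormal basis, labelled by $\theta=0,\dots,q-1$, in which all the occupations $\langle\hat d^\dagger_{j,\lambda}\hat d_{j,\lambda}\rangle$ are within $Ct$ of those of the configuration with positions and labels}
\begin{equation}
 a_k=s\Big\lfloor\frac{kq+\theta}{p}\Big\rfloor,\qquad \lambda_k=a_k/s \bmod N.\label{crystal}
\end{equation}
\end{itemize}
Each label is a spin state magnetised in the transverse plane, at an angle that advances by $2\pi b/N$ from one well to the next. Equation~\eqref{crystal} thus describes both density and magnetic order.

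For $I=1$ and $k_{\rm SO}=\pi/6$, a single Hamiltonian realises all the fractions in $[\frac12,1]$. For $k_{\rm SO}=2\pi/9$ one obtains all those in $[\frac14,\frac12]$. More generally, for odd $N$ \textit{every} rational $\nu\in(0,1]$ is covered: take $\varphi=\pi$, $b$ a power of two with $\frac12\leq b\nu\leq1$, and $s\geq3$ odd and large enough that $k_{\rm SO}<\pi/2$.

The starting point is that impenetrable atoms conserve the cyclic order of their labels~\cite{Ogata}. We encode a sector by the cyclic word $r=r_1\dots r_M$, where
\begin{equation}
 r_k\in\{s,2s,\dots,\Lambda\},\qquad r_k\equiv s(\lambda_{k+1}-\lambda_k)\bmod\Lambda .
\end{equation}
The letter $r_k$ is the smallest distance at which the atoms $k$ and $k+1$ can both sit in wells. We write $|r|$ for the sum of the letters. If $|r|=L$, the configurations of zero potential energy have exactly the spacings $r_k$. We call the levels that evolve from them \textit{frozen}. The Supplementary Material establishes three facts for small $t$.

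(A) There are energies $\Phi(w)$, bounded by $(Ct)^{n-1}$ for words $w$ of $n$ letters, such that the frozen levels equal $\mathcal E(r)+O(e^{-cM})$, where
\begin{equation}
 \mathcal E(r)=\sum_{k=1}^M\sum_{n\geq2}\Phi(r_k\dots r_{k+n-1}).\label{E}
\end{equation}
The rest of the sector is higher by at least $\frac18-O(e^{-cM})$. In an infinite sequence, raising one letter $d<\Lambda$ to $d+s$ lowers the energy by
\begin{equation}
 \delta_d=v_d\,t^{2d}[1+O(t)],\qquad v_d>0,\label{delta}
\end{equation}
uniformly in the other letters.

(B) Let the pressure $P$ lie in $[C_0t^\Lambda,1/(4\Lambda)]$, with $C_0$ a large constant. For large $M$, every level $E$ that is not frozen satisfies
\begin{equation}
 E+PL\geq\mathcal E(r')+P|r'|+P-O(e^{-cM})\label{B}
\end{equation}
for some cyclic word $r'$ of $M$ letters.

(C) Consider two letters $d$ and $d'=d+s<\Lambda$. Let $u$ be a word of $n-1\geq0$ such letters, and let $\alpha,\alpha'$ and $\beta,\beta'$ be arbitrary left and right tails made of them. The energy released by exchanging tails,
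\begin{equation}
 D=\mathcal E(\alpha\, dud\,\beta)+\mathcal E(\alpha' d'ud'\beta')-\mathcal E(\alpha\, dud'\beta')-\mathcal E(\alpha' d'ud\,\beta),
\end{equation}
is an absolutely convergent sum of terms $\Phi$, and
\begin{equation}
 c^{\,n}t^{2|dud|}\leq D\leq C^nt^{2|dud|}.\label{C}
\end{equation}

Fact (C) is the core of the proof: $D$ is positive for \textit{all} $u$ at one fixed $t$. It replaces the convexity of a classical pair potential, and it is a twist condition in the sense of Ref.~\cite{Twist}.

\paragraph{\textit{Devil's staircase.}}
We now deduce (i)--(iii), adapting the cut-and-paste and domain-wall arguments of Aubry--Mather theory~\cite{Aubry}. Let $\sigma$ be the shift of sequences and
\[
 f(r)=Pr_0+\sum_{n\geq2}\Phi(r_0\dots r_{n-1}).
\]
Define $\mu(P)$ as the smallest average of $f$ over shift-invariant probability measures, which is also the infimum over periodic sequences. The Ma\~n\'e lemma~\cite{Bousch} states that for a H\"older function $f$ on a full shift there is a H\"older function $g$ with $\tilde f\equiv f-\mu+g\circ\sigma-g\geq0$. Hence every cyclic word has a non-negative excess
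\begin{equation}
 \mathcal X(r)\equiv\mathcal E(r)+P|r|-\mu M=\sum_{k=1}^M\tilde f(\sigma^kr).
\end{equation}

By (A) and (B), for large $L$ each eigenvalue of $\hat{\mathcal H}-\mu\hat M+PL$ is either exponentially close to $\mathcal X(r)$, for a frozen level, or larger than $P/2$. States with $M\leq cPL$ are of the second kind because $\hat{\mathcal H}\geq-2tM$. Repeating a nearly optimal word and padding it with letters $s$ gives $|r|=L$ and $\mathcal X=o(L)$. The ground-state energy of $\hat{\mathcal H}-\mu\hat M$ is therefore $-PL+o(L)$. It follows that $\mu(P)$ is the equation of state, and that the mean spacing $\rho=s/(b\nu)$ equals $\mu'(P)$ wherever the derivative exists.

\textit{Ground states.} The minimising measures live on the set $\mathcal Z$ of bi-infinite sequences with $\tilde f(\sigma^kr)=0$ for all $k$. Changing one letter of such a sequence cannot lower $\sum_k\tilde f(\sigma^kr)$. A letter $d$ can thus occur only if
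\begin{equation}
 \delta_d\leq Ps\leq\delta_{d-s},\label{letters}
\end{equation}
where the first condition is absent for $d=\Lambda$ and the second for $d=s$. By Eq.~\eqref{delta}, $\mathcal Z$ uses at most two letters, and they are consecutive. Since $2(G-1)s<\Lambda\leq2Gs$, they do not exceed $Gs<\Lambda$. Only $Gs$ occurs at the lowest pressure, and only $s$ at the highest. A letter violating Eq.~\eqref{letters} in every environment is absent, which also gives Eq.~\eqref{width} for $p=1$.

Suppose that two sequences $r,r'$ in the letters $d,d'$ contain $dud$ and $d'ud'$, starting at the origin. Write $D$ in terms of $\tilde f$; the contributions of $g$ telescope. The exchanged sequences also have $\tilde f\geq0$, so
\begin{equation}
 \sum_{|k|\leq\ell}\big[\tilde f(\sigma^kr)+\tilde f(\sigma^kr')\big]\geq D-o(1)\qquad(\ell\to\infty),\label{cut}
\end{equation}
uniformly in the tails. By (C), no such pair exists in $\mathcal Z$.

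We use two standard facts on words in two letters~\cite{Lothaire}. A family of sequences is \textit{balanced} if the sums of any two blocks with equally many letters differ by at most $s$. First, the shortest violation of balance is a pair $dud$, $d'ud'$. Second, a closed shift-invariant balanced family carries a single invariant measure. It is the law of the spacings of $a_k=s\lfloor k\rho/s+\vartheta\rfloor$, for some $\rho$ and with $\vartheta$ uniform in $[0,1)$.

The minimising measure is therefore unique at each $P$. The concave function $\mu(P)$ is then continuously differentiable, which proves (i). The energy per atom $\varepsilon(\rho)$ of these measures is convex, and the pressures that select a value $s<\rho<Gs$ fill the interval $[-\varepsilon'(\rho^+),-\varepsilon'(\rho^-)]$.

\textit{Widths.} Let $\rho=qs/p$ with $p\geq2$. The positions~\eqref{crystal} for $\theta=0$ and $\theta=-1$ differ only when $p$ divides $k$. Their periods are thus $dud'$ and $d'ud$ with the same $u$, and $|dud|=s(q-1)$. Exchanging the tails inside $u$ creates two domain walls, across which $\theta$ changes by $\pm1$. Their energies $A_\pm$, measured from $\varepsilon(\rho)$ per atom, satisfy $A_++A_-=D$.

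The balanced sequence with mean spacing $\rho\pm s/(p\ell)$ is obtained by setting $\theta=\lfloor\pm k/\ell\rfloor$ in Eq.~\eqref{crystal}. It has one wall every $\ell$ atoms, so its energy per atom is $\varepsilon(\rho)+A_\pm/\ell$, up to terms exponentially small in $\ell$. Hence $\varepsilon'$ jumps by $pD/s$. Since $d\mu=\rho\,dP$, we find $w_{p/q}=qD$, and Eq.~\eqref{width} follows from (C).

\textit{Completeness.} The average of $\Phi(r_0\dots r_{n-1})$ over $\vartheta$ is affine in $\rho$ as long as $\rho/s$ crosses no fraction with denominator at most $n$. Its Lipschitz constant is at most $n^2\max|\Phi|$, because a change $\Delta\rho$ alters the word on a set of $\vartheta$ of measure at most $n^2|\Delta\rho|$. Between consecutive fractions with denominators at most $Q$, the derivative $\varepsilon'$ therefore varies by at most $2\sum_{n>Q}n^2(Ct)^{n-1}$. For every $Q$, the complement of the plateaus is thus covered by $O(Q^2)$ intervals of length $O(e^{-cQ})$. This proves (ii).

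\textit{Gap.} The crystal has $\mathcal X=0$. In the middle half of its plateau $P\geq cw_{p/q}$, so the levels that are not frozen obey the bound in (iii). A frozen level whose word is not the crystal falls in one of three cases.
\begin{enumerate}
\item The word has a letter absent from the crystal. By Eqs.~\eqref{delta} and~\eqref{letters}, moving this letter by $s$ towards $\rho$ lowers $\mathcal X$ by at least $ct^{2s(q-1)}$. The new excess is non-negative, so $\mathcal X\geq ct^{2s(q-1)}$.
\item Its mean spacing is not $\rho$. Then $\mathcal X$ is affine in $P$ on the plateau, with slope at least $s/p$ in modulus, and it is non-negative at both ends. Hence $\mathcal X\geq w_{p/q}/(4q)$.
\item Its letters and its mean spacing are those of the crystal. If it were balanced for blocks of up to $p$ letters, all blocks of $p$ letters would have sum $qs$. It would then be $p$-periodic and balanced, i.e.\ the crystal. So it contains a shortest violating pair $dud$, $d'ud'$ with at most $p$ letters. The sum $|dud|$ is minimal among blocks of that size, hence below average, hence at most $s(q-1)$. Equations~\eqref{cut} and~\eqref{C} give $\mathcal X\geq c^{\,q}t^{2s(q-1)}$.
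\end{enumerate}
Exactly $q$ configurations of zero potential energy have the word of the crystal, which fixes the degeneracy.

By (A), inside their own sectors these $q$ levels keep a gap of order one as the hopping grows from $0$ to $t$. Quasi-adiabatic continuation~\cite{Hastings} transports an isolated group of levels with a quasi-local generator, whose local strength is controlled by the gap and by the local terms of $\hat{\mathcal H}$ and $\partial_t\hat{\mathcal H}$. The generator is built from these two operators, so it preserves the sectors and only the gap inside them matters. It changes an on-site observable by at most $Ct$, which completes (iii).

\paragraph{\textit{Conclusions.}}
A gas with three spin states and contact repulsion has infinitely many gapped magnetic crystals at fixed couplings, and they exhaust an interval of chemical potentials up to a set of dimension zero. The bosonization bound of Ref.~\cite{Barbarino}, derived for $I=\frac12$ with the Raman term as a perturbation, is not contradicted. Its expected extension to $I\geq1$ fails at strong Raman coupling.

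The exact statements concern $U=\infty$, a limit also used in the simulations of Ref.~\cite{Barbarino}. At large finite $U$ we show only that $b\nu$ stays within $Ct^2/(Uw_{p/q})$ of $p/q$ on the middle half of each plateau (see the Supplementary Material). We have not evaluated $t_0$. The case $s=1$ and potentials with two degenerate minima, such as $I=1$ with $k_{\rm SO}=\pi/3$, are not covered. For $b\nu<1/G$ the tunnelling between wells, of order $t^\Lambda$, is at least as large as the relevant repulsion $\delta_{Gs}$, and that regime remains open.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
{\Large Supplementary Material

\vspace{0.3cm}

\MyTitle}
\end{center}

We repeatedly use the Schwarz lemma: a function, possibly vector-valued, that is analytic and bounded by $K$ for $|t|<t_1$ and vanishes to order $n$ at $0$ is bounded by $K|t/t_1|^n$.

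\paragraph{\textit{Expansion about a product state.}}
We need a version of the Kirkwood--Thomas method~\cite{KT}, and include its short derivation. Consider a chain or ring of discrete variables $y_k$, each with a distinguished value $0$. Let $H=H_0+\sum_kV_k$ with $H_0=\sum_kh_k(y_k)$, where $h_k(0)=0$ and $h_k\geq\frac14$ otherwise. The operator $V_k$ acts on the variables $k,\dots,k+R-1$. It need not be Hermitian, and its operator norm on $\ell^1$ is at most a small number $\epsilon$. In our applications $H$ conserves an additive charge $X$ whose sectors are finite-dimensional.

Let $\#y$ be the number of non-zero entries of $y$, and let $A_y=\prod_{k:y_k\neq0}|y_k\rangle\langle0|$. These operators commute with each other. Put
\[
 \Gamma=\sum_{y\neq0}\gamma_yA_y,\qquad \|\gamma\|=\max_j\sum_{y:y_j\neq0}|\gamma_y|,\qquad \tilde V_k=e^{-\Gamma}V_ke^{\Gamma}.
\]
Only the terms of $\Gamma$ that overlap $V_k$ enter $\tilde V_k$, so $\|\tilde V_k\|\leq\epsilon e^{2R\|\gamma\|}$. The same reasoning bounds the conjugate of any local operator. The vector $e^\Gamma|0\rangle$ is an eigenvector if
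\begin{equation}
 \gamma_y=-H_0(y)^{-1}\sum_k\langle y|\tilde V_k|0\rangle\qquad(y\neq0).\label{fix}
\end{equation}

To estimate the right side for $\|\gamma\|\leq1$, expand the exponentials and keep the outputs $y$ with $y_j\neq0$. At most $R$ operators $V_k$ act on $j$. For the others, the term must contain a factor $A_{y'}$ with $y'_j\neq0$ that overlaps $V_k$. This leaves at most $R\,\#y'$ values of $k$, while
\[
 4H_0(y)\geq\max(1,\#y'-R)\geq\#y'/(R+1).
\]
The right side thus has norm at most $C\epsilon$. By the Cauchy estimate it is a contraction on $\|\gamma\|\leq\frac12$. Its fixed point is analytic in the $V_k$, and iterating from $\gamma=0$ shows that $\Gamma$ conserves $X$.

With $E_0=\sum_k\langle0|\tilde V_k|0\rangle$ we obtain
\begin{equation}
 e^{-\Gamma}He^{\Gamma}=E_0+H_0+B,\qquad B|y\rangle=\sum_k[\tilde V_k,A_y]|0\rangle,\qquad \|B|y\rangle\|\leq C\epsilon\,\#y,\label{sim}
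\end{equation}
because only the $V_k$ that overlap $y$ contribute. In particular $B|0\rangle=0$ and $\|B|y\rangle\|\leq H_0(y)/2$.

Under $e^{-\tau(H_0+B)}$, the norm of the components $v_y$ with $y\neq0$ decreases at a rate of at least $\frac12\sum_yH_0(y)|v_y|$. The component $v_0$ changes at most at that rate. Hence
\begin{equation}
 \big\|e^{-\tau(H_0+B)}-\Pi\big\|\leq2e^{-\tau/8},\label{semi}
\end{equation}
where $\Pi$ is a rank-one projection of norm one. All these bounds are uniform in the size of the system.

We also need a refinement. Suppose that $V_k=V'_k+V''_k$, with $V_k'|0\rangle\propto|0\rangle$ and $\|V''_k\|\leq\epsilon'\leq\epsilon$. The right side of Eq.~\eqref{fix} is then $O(\epsilon')$ at $\gamma=0$, so $\|\gamma\|\leq C\epsilon'$. With $V'=\sum_kV_k'$,
\begin{equation}
 B|y\rangle=\big(V'-\langle0|V'|0\rangle\big)|y\rangle+O(\epsilon'\,\#y).\label{ref}
\end{equation}

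\paragraph{\textit{Frozen levels: proof of (A).}}
Order the atoms, with positions $x_k$. Choose wells $a_k\equiv s\lambda_k\bmod\Lambda$ with $a_{k+1}-a_k=r_k$, and put $\xi_k=x_k-a_k$. The potential energy is $\sum_kW(\xi_k)$, and the hard core reads $\xi_k-\xi_{k+1}<r_k$. A long row of atoms can be displaced by $\Lambda$ at a bounded cost, so we use the relative variables
\[
 \omega_k=\lfloor\xi_k/\Lambda\rfloor,\qquad y_k=\xi_k-\Lambda\omega_{k-1}.
\]
They describe the configuration up to a common translation by $\Lambda$.

The distance between the atoms $k-1$ and $k$ is $r_{k-1}+y_k-(y_{k-1}\bmod\Lambda)$, so $y_k>-\Lambda$. A hop of atom $k$ changes $y_k$ and possibly $y_{k+1}$. It is allowed when the two adjacent distances are positive before and after it. This defines a local Hamiltonian $H$ on the whole product space $y_k>-\Lambda$. It conserves
\[
 X=\sum_k\lfloor y_k/\Lambda\rfloor,
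\]
whose physical value is $(L-|r|)/\Lambda$. A fermionic eigenfunction, restricted to ordered positions and decomposed under the common translation, gives eigenfunctions of $H$ with a Bloch phase on the hops that change $\omega_1$. Our estimates hold for every value of this phase.

Since $W(y)+\frac14\lfloor y/\Lambda\rfloor\geq\frac14$ for $y\neq0$, the previous section applies to $H+X/4$. The sector $X=0$ has a level $E_0(r)$ with a gap of at least $\frac18$ above it. If each atom is given its own hopping $t^{(k)}$, this level is analytic and bounded by $CM$ for $|t^{(k)}|<t_1$, with $t_1$ independent of $r$.

Setting one amplitude to zero pins an atom, turns the ring into a box and removes the Bloch phase. For a word $w$ of $n$ letters, let $e(w)$ be the energy of the box with $n-1$ mobile atoms between two pinned ones, with $e=0$ for $n\leq1$. Define
\[
 \Phi(w_1\dots w_n)=e(w_1\dots w_n)-e(w_2\dots w_n)-e(w_1\dots w_{n-1})+e(w_2\dots w_{n-1}).
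\]
Then $e(w)$ is the sum of $\Phi$ over the blocks of $w$. Energies are additive across a pinned atom, so $\Phi$ vanishes when any of its $n-1$ amplitudes does. Therefore $|\Phi|\leq Cn\prod_k|t^{(k)}/t_1|$. In the same way, the difference between $E_0(r)$ and the terms of Eq.~\eqref{E} with $n\leq M$ vanishes when any of the $M$ amplitudes does. Hence $E_0(r)=\mathcal E(r)+O(e^{-cM})$, and their Taylor series agree below order $M$.

In a box, $e=-\lim_{T\to\infty}T^{-1}\ln Z_T$ order by order in $t$, where
\begin{equation}
 Z_T=\langle0|e^{-TH}|0\rangle=\sum_{\text{closed paths}}t^{\text{number of hops}}\;e^{-\int_0^T\sum_kW(\xi_k)\,d\tau}.\label{paths}
\end{equation}
The sum includes integrals over the times of the hops. Raising $r_k$ from $d$ to $d+s$ adds the paths on which $\xi_k-\xi_{k+1}$ reaches $d$. The shortest of these have $2d$ hops and move only the atoms $k$ and $k+1$. Their weight per unit time is $v_dt^{2d}$. The coefficient is positive, independent of the other letters, and finite because $d<\Lambda$. The energy difference is a sum of terms $\Phi$ and is uniformly bounded for $|t|<t_1/2$. The Schwarz lemma gives Eq.~\eqref{delta}.

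\paragraph{\textit{The remaining levels: proof of (B).}}
We first perform a local Schrieffer--Wolff transformation~\cite{SW} of finite order. Consider a term $t^nO$ of the Hamiltonian with support $Y$. Let $H_Y=\sum_{k\in Y}W(y_k)$, and let $\Pi_Y$ project on its kernel. Conjugation with $e^{t^nS}$, where
\[
 S=H_Y^{-1}(1-\Pi_Y)O\Pi_Y-{\rm H.c.},
\]
removes at order $n$ the part of $O$ that does not commute with $\Pi_Y$.

We do this for $n=1,\dots,\Lambda-1$, arranging the conjugations in a bounded number of layers with disjoint supports. The result conserves $X$ and has finite range. It has the form $\sum_k[W(y_k)+V'_k+V''_k]$, where $V'_k=O(t)$ collects the orders below $\Lambda$ and $V''_k=O(t^\Lambda)$. An atom needs $\Lambda$ hops to change well. Each term of $V'$ therefore acts diagonally whenever all the atoms in its support sit in wells, and Eq.~\eqref{ref} applies with $\epsilon'=Ct^\Lambda$.

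Take a configuration $y\neq0$ with $h$ entries that are not multiples of $\Lambda$, and $v$ entries that are positive multiples of $\Lambda$. Let $y^\flat$ be obtained by replacing the former with $0$. It is a configuration of atoms in wells, in which $v$ spacings are at least $\Lambda+s$. Let $r'$ be the word obtained by reducing these spacings to $\Lambda$. Since $\lfloor y_k/\Lambda\rfloor\geq-1$,
\begin{equation}
 |r|+\Lambda X(y)\geq|r'|+sv-\Lambda h.\label{len}
\end{equation}

All but $O(h)$ terms of $V'$ act on $y$ diagonally, with the same value as on $y^\flat$. Moreover $\langle y^\flat|V'|y^\flat\rangle$ is the perturbation series for the energy of $y^\flat$, truncated below order $\Lambda$. Closed paths with fewer than $\Lambda$ hops do not distinguish spacings of $\Lambda$ or more. For $M\geq\Lambda$ this truncated series is thus that of $\mathcal E(r')$. The function $\mathcal E(r')-\mathcal E(r)$ is bounded by $Cv$ for $|t|<t_1/2$, so its Taylor remainder is $O(t^\Lambda v)$. Altogether,
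\begin{equation}
 B|y\rangle=[\mathcal E(r')-\mathcal E(r)]\,|y\rangle+O(th+t^\Lambda v).\label{col}
\end{equation}

Since $\Gamma$ conserves $X$, we may replace $X/4$ by $P\Lambda X$ on both sides of Eq.~\eqref{sim}. For a level $E$ that is not frozen, $E+P(L-|r|)-E_0(r)$ is then an eigenvalue of the block $y\neq0$ of $\sum_kW(y_k)+P\Lambda X+B$. Gershgorin's theorem for columns, with Eqs.~\eqref{len} and~\eqref{col}, shows that for some $y\neq0$
\[
 E+PL\geq E_0(r)-\mathcal E(r)+\mathcal E(r')+P|r'|+h\,(1-P\Lambda-Ct)+v\,(Ps-Ct^\Lambda).
\]
In the stated range of pressures both brackets are at least $P$. As $h+v\geq1$, this is Eq.~\eqref{B}.

\subsection*{Supplementary Material for the exchange inequality (C)}

It is enough to consider boxes with finite non-empty tails, provided the estimates are uniform in the tails. Let $a_1<\dots<a_n$ be the wells whose spacings form $u$. They are common to the four words in $D$.

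Give each lattice bond its own hopping amplitude; only even powers occur in Eq.~\eqref{paths}. If a bond between $a_1-d$ and $a_n+d$ is switched off, each energy is a sum of a left and a right part, and $D=0$. Thus $D$ vanishes to order $2|dud|$. It is uniformly bounded for $|t|<t_1/2$, which gives the upper bound in Eq.~\eqref{C}.

For the lower bound, a positive leading coefficient would suffice only below a threshold that depends on $u$. To obtain a uniform threshold we resum the series by a renewal decomposition, in the spirit of Ornstein--Zernike theory~\cite{OZ}.

\paragraph{\textit{Factorisation at a cut.}}
For $2\leq k\leq n$, we call the bond $(a_k-1,a_k)$ the cut $k$. We mark with a factor $\kappa_m$ each hop of atom $m$ between $|\xi_m|=\Lambda-1$ and $|\xi_m|=\Lambda$. Setting $\kappa_m=0$ confines that atom to $|\xi_m|<\Lambda$. A monomial of a series is \textit{regular} at $k$ if it contains the amplitude of the cut exactly twice, and contains neither $\kappa_{k-1}$ nor $\kappa_k$. Let $\mathcal P_k$ select these monomials. At the end, all amplitudes are set to $t$ and all marks to $1$.

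A regular path makes one excursion $\eta$ across the cut. Either atom $k-1$ visits the right side ($\rightarrow$) or atom $k$ visits the left side ($\leftarrow$), for a time $\tau$. Given $\eta$, the weight of the path factorises between the two sides. We lower the energy of the visitor by $\frac12$ and charge $\frac12$ to the side it has left. The total is unchanged. Since the visitor is confined, each side now pays at least $\frac12$ during the excursion.

Consider the segment between two cuts $j<k$, with the atoms $j-1,j,k-1,k$ confined. Let $m_{jk}(\eta,\eta')$ be its path sum with prescribed excursions at the two ends, divided by the sum with no excursion (denoted $\emptyset$), for $T\to\infty$. Define
\[
 \mathcal K_{jk}(\eta,\eta')=\int\big[m_{jk}(\eta,\eta')-m_{jk}(\eta,\emptyset)\,m_{jk}(\emptyset,\eta')\big],
\]
where the integral runs over the relative starting time. This is a kernel on $L^2(\{\rightarrow,\leftarrow\}\times\mathbb R_+)$. Let $\mathcal L_k(\eta)$ and $\mathcal R_k(\eta)$ be the analogous normalised sums for the whole box to the left and to the right of cut $k$. For $j<i<k$,
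\begin{equation}
 \mathcal P_je=-t^2\langle\mathcal L_j,\mathcal R_j\rangle,\quad
 \mathcal P_j\mathcal L_k=t^2\mathcal L_j\mathcal K_{jk},\quad
 \mathcal P_k\mathcal R_j=t^2\mathcal K_{jk}\mathcal R_k,\quad
 \mathcal P_i\mathcal K_{jk}=t^2\mathcal K_{ji}\mathcal K_{ik}.\label{fact}
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the integral of the product. Each identity follows by expanding a logarithm or a ratio to first order in the squared amplitude $z$ of the cut. For instance,
\[
 \mathcal L_k(\eta')=\frac{m_{jk}(\emptyset,\eta')+z\int\mathcal L_j(\eta)\,m_{jk}(\eta,\eta')}{1+z\int\mathcal L_j(\eta)\,m_{jk}(\eta,\emptyset)}+O(z^2).
\]
For the last one, let $\bar m$ denote the factorised term subtracted in $\mathcal K$. The coefficient of $z$ is then the integral of $(m_{ji}-\bar m_{ji})(m_{ik}-\bar m_{ik})$.

\paragraph{\textit{Bounds on the kernels.}}
Equation~\eqref{semi} applies to a segment with the following variables. The first is the joint state of the atoms $j-1$ and $j$, including their presence or absence. Then come $y_{j+1}=\xi_{j+1}$ and $y_{j+2},\dots,y_{k-2}$ as before. The last consists of the joint state of the atoms $k-1$ and $k$ together with $\omega_{k-2}$, and it contributes $-\omega_{k-2}$ to $X$. Physical configurations have $X=0$.

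A joint state costs at least $\frac12$ unless it is the unperturbed one. We always have $\omega_{k-2}\leq1$, and $\omega_{k-2}\leq0$ when atom $k-1$ is in its well. After adding $X/4$, every non-zero value of a variable therefore costs at least $\frac14$. Segments with $k-j\leq2$ are treated as a single variable, and the pieces defining $\mathcal L$ and $\mathcal R$ have a trivial joint state at their pinned end.

The amplitude $m_{jk}(\eta,\eta')$ is the trace of $\Pi$ times four local operators, which let an atom in or out, separated by imaginary-time evolutions. These operators remain bounded after conjugation with $e^\Gamma$. The projection $\Pi$ does not contribute while an excursion is in progress. When the excursions are disjoint, its contribution between them is exactly the subtracted term.

Equation~\eqref{semi} thus bounds the integrand of $\mathcal K$ by $Ce^{-\tau_{\rm tot}/8}$, where $\tau_{\rm tot}$ is the time from the first event to the last. Consequently
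\begin{equation}
 |\mathcal K_{jk}(\eta,\eta')|\leq Ce^{-c(\tau+\tau')},\qquad |\mathcal L_k(\eta)|,\ |\mathcal R_k(\eta)|\leq Ce^{-c\tau}.\label{ker}
\end{equation}
These functions are analytic in a disc of complex $t$, and neither the disc nor the constants depend on the word.

\paragraph{\textit{Sign of the leading terms.}}
At leading order every bond involved is crossed exactly twice. The factorisation~\eqref{fact} can then be made at every bond, which leaves a product of one-site kernels. Let $W_l,W_r\geq1$ be the energies on a given site of the nearest atoms whose wells lie to its left and to its right. We order the directions as $(\rightarrow,\leftarrow)$ and omit the positive factors due to the shifts by $\frac12$. The kernels of an occupied and of an empty site are
\[
 k_\bullet=\begin{pmatrix}(\tau'-\tau)_+e^{-W_l\tau}&0\\[2pt]-(\tau+\tau')&(\tau-\tau')_+e^{-W_r\tau'}\end{pmatrix},\qquad
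 k_\circ=\begin{pmatrix}(\tau-\tau')_+e^{-W_l(\tau-\tau')}&-(\tau+\tau')e^{-W_l\tau-W_r\tau'}\\[2pt]0&(\tau'-\tau)_+e^{-W_r(\tau'-\tau)}\end{pmatrix}.
\]
The diagonal entries count placements of one excursion inside the other. The negative entries count forbidden overlaps.

With $J={\rm diag}(1,-1)$, both $Jk_\bullet J$ and $Jk_\circ J$ are non-negative, so all the time integrals can be exchanged. Furthermore $Jk_\bullet k_\circ J$ is strictly positive for all directions and durations, and further factors $Jk_\circ J$ preserve this property. Since $d\geq2$, each cell between consecutive cuts consists of an occupied site followed by at least one empty site. The leading coefficient of $J\mathcal K_{k-1,k}J$ is thus one of two strictly positive kernels, $K_d$ or $K_{d'}$. By Fatou's lemma they are lower semicontinuous, and hence bounded away from zero on compact sets.

Let $\Delta\mathcal L_k$ be the difference of $\mathcal L_k$ between the left words $\alpha d$ and $\alpha'd'$. Let $\Delta\mathcal R_k$ be the difference of $\mathcal R_k$ between the right words $d\beta$ and $d'\beta'$. Switching off bonds as we did for $D$, we see that:
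\begin{itemize}
\item each monomial of $\Delta\mathcal L_k$ contains all the bonds between $a_1-d$ and $a_k-1$;
\item each monomial of $\Delta\mathcal R_k$ contains all those between $a_k$ and $a_n+d$;
\item each monomial of $\mathcal K_{jk}$ contains all those between $a_j$ and $a_k-1$.
\end{itemize}

The site $a_1-d$ is occupied for $\alpha d$, and then allows only an excursion $\rightarrow$ across the bond to its right. It is empty for $\alpha'd'$, and then allows only $\leftarrow$. After multiplication by $J$, the two contributions to $\Delta\mathcal L_2$ therefore have the same sign. The directions are reversed at the site $a_n+d$. It follows that the leading coefficients $\psi^0$ of $\Delta\mathcal L_2J$ and $\chi^0$ of $-J\Delta\mathcal R_n$ are strictly positive, again with lower bounds on compact sets. They range over a finite set of functions. The same product of kernels shows that the leading coefficient of $D$ is positive. This settles the case $n=1$, and we assume $n\geq2$ from now on.

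\paragraph{\textit{Renewal equation.}}
A star denotes the part of a series that is irregular at every cut in its interior. Sorting the monomials by their last regular cut, Eq.~\eqref{fact} gives
\begin{equation}
 \Delta\mathcal L_k=\Delta\mathcal L_k^*+t^2\sum_{j=2}^{k-1}\Delta\mathcal L_j\,\mathcal K^*_{jk},\qquad
 D=D^*-t^2\sum_{j=2}^n\langle\Delta\mathcal L_j,\Delta\mathcal R^*_j\rangle.\label{ren}
\end{equation}
Expanding $\prod_i(1-\mathcal P_i)$ and using Eqs.~\eqref{fact} and~\eqref{ker}, a starred quantity with $\ell$ interior cuts is analytic and bounded by $C^{\ell+1}$ in a fixed disc.

Such a quantity also vanishes to higher order. Call a bond heavy if it occurs at least four times in a monomial. At an irregular cut $i$, either the cut is heavy or one of the atoms $i-1,i$ travels a distance $\Lambda>d'$. In the second case that atom pushes a neighbour ahead of it. The bond just beyond the well of the neighbour is then crossed by two atoms and is heavy. One heavy bond accounts in this way for at most three cuts. Hence $\ell$ irregular cuts raise the order by at least $2\ell/3$ above the minimum listed before.

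Put $\psi_k=t^{-2(a_k-a_1+d-1)}\Delta\mathcal L_kJ$ and $\epsilon=Ct^{1/3}$. By the Schwarz lemma, Eq.~\eqref{ren} becomes
\begin{align}
 &\|\psi_2-\psi^0\|\leq\epsilon,\qquad
 \big\|\psi_k-\psi_{k-1}K_{a_k-a_{k-1}}\big\|\leq\epsilon^{k-1}+\sum_{j=2}^{k-1}\epsilon^{k-j}\|\psi_j\|,\label{r1}\\
 &\big|t^{-2|dud|}D-\langle\psi_n,\chi^0\rangle\big|\leq\epsilon^{n}+\sum_{j=2}^{n}\epsilon^{n-j+1}\|\psi_j\|,\label{r2}
\end{align}
with norms taken in $L^2$.

\paragraph{\textit{Positivity at all distances.}}
Let $A=\{\rightarrow\}\times[1,2]$ and $[\psi]=\int_A\psi$, and write $\psi_\pm$ for the positive and negative parts of $\psi$. We show that the $\psi_k$ stay in the cone
\[
 \mathcal C=\big\{\psi:\ \|\psi\|\leq C_1[\psi],\ \ \|\psi_-\|\leq\zeta[\psi]\big\}.
\]

Let $K$ stand for either $K_d$ or $K_{d'}$, and let $c_1\in(0,1]$ be a lower bound for $K$ on $A\times A$. By Eq.~\eqref{ker} there is a compact set $F\supset A$ such that the operators $1_{F^c}K$ and $K1_{F^c}$ have norm at most $c_1/8$. Let $c_2>0$ be a lower bound for $K$ on $F\times F$. We choose $\zeta$ small and $C_1$ large in terms of these constants and of $\psi^0,\chi^0$.

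For $\psi\in\mathcal C$, the function $\psi_-K$ is at most $C\zeta[\psi]$, both pointwise and in norm. Therefore
\[
 [\psi K]\geq\tfrac12c_1[\psi],\qquad c_2\int_F\psi_+\leq2[\psi K].
\]
Splitting $\psi_+$ into its parts inside and outside $F$, we find
\[
 \|\psi K\|\leq C\int_F\psi_++\tfrac18c_1C_1[\psi]+C\zeta[\psi]\leq\tfrac12C_1[\psi K].
\]
On $F$ we have $\psi K\geq(c_2-C\zeta)[\psi]\geq0$. Outside $F$ the negative part of $\psi K$ is at most $\psi_-K$, so
\[
 \|(\psi K)_-\|\leq\tfrac18c_1\zeta[\psi]\leq\tfrac14\zeta[\psi K].
\]
Both conditions hold with a margin. There is thus $\epsilon_0>0$ such that
\begin{equation}
 \psi\in\mathcal C,\quad\|\psi'-\psi K\|\leq\epsilon_0[\psi]\qquad\Longrightarrow\qquad\psi'\in\mathcal C,\quad[\psi']\geq\tfrac14c_1[\psi].\label{cone}
\end{equation}

For small $t$ we have $\psi_2\in\mathcal C$ and $[\psi_2]\geq c$. Suppose that Eq.~\eqref{cone} has been applied up to $\psi_{k-1}$. Then $[\psi_j]\leq(4/c_1)^{k-1-j}[\psi_{k-1}]$ for $2\leq j<k$. The error in Eq.~\eqref{r1} is bounded by a geometric series, and is at most $C\epsilon[\psi_{k-1}]$ with $C$ independent of $k$. For $C\epsilon\leq\epsilon_0$ the induction continues. Hence $\psi_n\in\mathcal C$ and $[\psi_n]\geq c^{\,n}$.

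In the same way, the error in Eq.~\eqref{r2} is at most $C\epsilon[\psi_n]$. On the other hand,
\[
 \langle\psi_n,\chi^0\rangle\geq\Big(\inf_A\chi^0-\zeta\|\chi^0\|\Big)[\psi_n]\geq c\,[\psi_n].
\]
We conclude that $D\geq c^{\,n}t^{2|dud|}$ for all $t$ below a threshold that is independent of $u$ and of the tails. This proves (C).

\subsection*{Supplementary Material for finite repulsion}

Let $E_U$ be the lowest eigenvalue of $\hat{\mathcal H}-\mu\hat M$, with $\mu$ in the interval considered above and $U\geq C$. The variational principle gives $E_U\leq E_\infty$.

For the converse, let $Q_j$ project on the states in which site $j$ or site $j+1$ is multiply occupied, and let $T_j$ be the hopping across that bond. The Cauchy--Schwarz inequality gives
\[
 T_j-(1-Q_j)T_j(1-Q_j)\geq-\tfrac18UQ_j-Ct^2/U.
\]
The projected hopping conserves the set of multiply occupied sites. If there are $\ell$ of them, the other sites have energy at least $E_\infty$, as one sees by regarding the $\ell$ sites as empty. The $\ell$ sites themselves, together with the terms $-UQ_j/8$, contribute at least $(\frac34U-C)\ell\geq0$. Therefore
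\[
 0\leq E_\infty-E_U\leq CLt^2/U.
\]
Both energies are concave in $\mu$, and the limit of $E_\infty/L$ is affine on a plateau. Comparing difference quotients over a quarter of its width gives $|b\nu-p/q|\leq Ct^2/(Uw_{p/q})$ on its middle half.

\end{document}
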